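\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Cone{\mathrm{C}_1}
\def\Ctwo{\mathrm{C}_2}
\def\Cfour{\mathrm{C}_4}

\begin{document}

\title{A short proof that the clasp moves are complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mostovoy and Polyak proved that clasp diagrams of isotopic knots are related by a few elementary moves. We give a shorter proof, which covers compact knots, long knots and string links. Pieces of clasp diagrams form a monoid, in which the four-clasp move is a relation of the pure braid group for one choice of directions of the strands. We show that this choice does not matter. This observation replaces the case analysis of the original argument.
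\end{abstract}

\maketitle

\section{Introduction}

A knot can be made from a round circle by hooking the circle to itself several times. A clasp diagram records this construction: each hook is a chord, equipped with a sign and a height. Mostovoy and Polyak \cite{MP} introduced these diagrams, showed that they represent all knots, and found moves that relate any two diagrams of the same knot. Diagrams of a special kind, now called descending, had been studied by Hugelmeyer \cite{H}, with more complicated moves.

The only proof of the completeness of the moves that we know of is the one in \cite{MP}. There a knot is written as the short-circuit closure of a pure braid, whose strands run alternately up and down. Each generator of the braid group is replaced by one or two chords, according to the directions of its strands. The three-strand relation of the group then splits into 8 cases and the four-strand relation into 16. These cases produce five new moves and their mirror images, which are derived from the basic moves by sequences of pictures, with the help of three further auxiliary moves and the mirror image of the four-clasp move.

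We keep the passage through pure braids but do not translate the relations case by case. Each of the two relations says that a twist of two strands commutes with a loop made by another strand $p$. Up to inversion, this loop is a fan of disjoint chords, and the fan is the same whether $p$ runs up or down. Since any strand of the relation may serve as $p$, no direction matters, and for one choice of directions the four-strand relation is the four-clasp move itself. We need just one auxiliary move, which is a specialization of the four-clasp move. It corresponds to the moves $\mathrm{M}_1$, $\mathrm{M}_2$ of \cite{MP} and their mirror images.

Apart from standard facts on braids and general position, the only result we quote is the presentation of the pure braid group given by Margalit and McCammond \cite{MM}. The proof in \cite{MP} also quotes the short-circuit theorem of Mostovoy and Stanford \cite{MS}, a variant of Birman's theorem on plats \cite{B}; see \cite[Section~12.4]{CDM} for string links. We prove the little that we need of it directly, by the method of rubber strips from \cite{MS}.

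Section~\ref{sec:diagrams} contains the definitions and the statements. The new part of the argument is Section~\ref{sec:monoid}, where the pure braid group is mapped to a monoid of diagrams. In Section~\ref{sec:closure} we close the braids up, and in Section~\ref{sec:proofs} we deduce the theorems.

All knots are oriented, and we use the usual bijection between the isotopy classes of long and compact knots. Products, both of braids and of diagrams, are read from the bottom to the top.

\section{Clasp diagrams}\label{sec:diagrams}

\subsection{Definitions}
Let $\Delta$ be a horizontal disk whose boundary is oriented counterclockwise, as seen from above. The \emph{skeleton} is $\partial\Delta$ with $k\geq 0$ marked points removed; if $k>0$, one of these points is distinguished. A \emph{clasp diagram} is a finite set of chords with distinct ends on the skeleton, considered up to deformation. Every chord has a sign, and the chords are linearly ordered by \emph{height}. The diagram is \emph{compact} if $k=0$ and \emph{long} if $k=1$.

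To display a part of a diagram we list some intervals of the skeleton in counterclockwise order, separated by bars, and write down the chords that end in each of them. For example, $[\,a\,b\mid b\,a\,]$ is a pair of parallel chords. The displayed chords are understood to have consecutive heights, and the displayed intervals contain no other ends and no marked points.

\subsection{The knot of a diagram}
For each chord, push a thin flat finger of the skeleton from one end of the chord to the other, at the height of the chord, and hook it around the skeleton there. If the chord is positive, the finger passes over the skeleton on its way out and under it on its way back; if it is negative, the other way round. Both crossings of the hook then have the sign of the chord. The hook slides along the finger, so it is immaterial from which end we start.

For $k=0$ this produces a knot. For $k>0$ we continue each arc vertically to the boundary of a cylinder, downwards from its initial point and upwards from its final point. This gives a string link, considered up to isotopy fixing the boundary; for $k=1$ it is a long knot. (Another way of leading the ends out changes all the results by one fixed homeomorphism of the cylinder.) We call the knot or string link obtained from $D$ its \emph{realization} and denote it by $K_D$.

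\begin{thm}[\cite{H,MP}]\label{thm:rep}
Every knot, and every string link, is isotopic to the realization of a clasp diagram.
\end{thm}

For $k>0$ the distinguished point makes the skeleton linearly ordered, so each chord has a left end. A diagram is \emph{descending} if the heights decrease in the order of the left ends.

\begin{thm}[\cite{H,MP}]\label{thm:desc}
For long knots and string links, the diagram in Theorem~\ref{thm:rep} can be taken to be descending.
\end{thm}

\subsection{The moves}\label{subsec:moves}
The moves of \cite{MP} are the following, together with their inverses.
\begin{itemize}
\item[(A)] Exchange the heights of two disjoint chords that are consecutive in height.
\item[(B)] Permute the heights cyclically.
\item[($\Cone$)] Erase a chord $[\,a\,a\,]$.
\item[($\Ctwo$)] Erase two chords $[\,a\,b\mid b\,a\,]$ of opposite signs.
\item[($\Cfour$)] The four-clasp move
$$[\,x\,a\,b\mid b\,c\,a\mid x\mid c\,]\ \longleftrightarrow\ [\,b\,a\,x\mid c\mid x\mid a\,c\,b\,].$$
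Here $a$ is negative, $b$ is positive, and $x$ and $c$ have arbitrary signs. The chord $c$ passes under $x$ and $a$ on the left and over them on the right; no other two of these chords cross.
\end{itemize}
We will never use B. We call two diagrams \emph{equivalent}, and write $D\sim D'$, if they are related by the moves A, $\Cone$, $\Ctwo$ and $\Cfour$.

Equivalent diagrams have isotopic realizations. For A, $\Cone$ and $\Ctwo$ this is clear. On the left-hand side of $\Cfour$, slide the hooks of $a$ and $b$ onto the two edges of the finger of $c$. After second Reidemeister moves, $a$ and $b$ become a single excursion of the first interval, which goes out over the finger of $c$ and comes back under it. Together with $x$ they form an excursion that goes out over $c$, makes the hook of $x$, and comes back under $c$. A half-turn about the chord $x$ preserves this description and exchanges the two sides of the move.

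The main theorem of \cite{MP} is the converse.

\begin{thm}\label{thm:moves}
Two clasp diagrams (compact, long or string link) with isotopic realizations are related by a finite sequence of the moves {\rm A}, $\Cone$, $\Ctwo$ and $\Cfour$.
\end{thm}

\begin{rem}\label{rem:figure}
In \cite{MP} the move $\Cfour$ is defined by a figure. We have had access to the text of that paper but not to its figures, and the formula above is reconstructed from the text. There $\Cfour$ is tied to the relation (R3) below by the move $\mathrm{D}_1^*$, which we read as sliding the pair $a,b$ from one end of $c$ to the other. This leaves two ambiguities, and neither affects the theorem. The first is the choice between $\Cfour$ and its mirror image: mirroring preserves the other moves and commutes with realization. The second is the side of the relation on which the pair is slid; see the end of Subsection~\ref{subsec:monoid}.
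\end{rem}

\section{Pure braids as clasp diagrams}\label{sec:monoid}

\subsection{The monoid of fragments}\label{subsec:monoid}
Fix $n$ non-overlapping intervals of the skeleton, called \emph{sites}. A \emph{fragment} is a clasp diagram whose chords all end in the sites. Fragments are equivalent if they are related by moves A, $\Cone$, $\Ctwo$, $\Cfour$ in which each displayed interval lies within a site.

Now give each site $i$ a \emph{direction}: \emph{up} ($\sigma_i=1$) or \emph{down} ($\sigma_i=-1$). In the product $fg$ of two fragments, the chords of $g$ are higher than those of $f$. Their ends follow the ends of $f$ in the up sites and precede them in the down sites. A move on either factor is a move on the product, so the equivalence classes of fragments form a monoid $M_\sigma$. Note that the product depends on the directions, while the equivalence does not.

By $\Ctwo$, two chords of opposite signs that join the same up site to the same down site are mutually inverse.

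Take four sites $p,u,q,v$ in counterclockwise order, with $p$ down and the others up. Write $u_\pm$ and $v_\pm$ for the chords of sign $\pm$ from $p$ to $u$ and to $v$. Let $x$ be a chord from $p$ to $q$, and $c$ a chord from $u$ to $v$. Then the four-clasp move reads
\begin{equation}\label{eq:C4}
(u_+\,c\,u_-)\,x=x\,(v_-\,c\,v_+).
\end{equation}
Multiplying by $u_-$ on the left and by $v_-$ on the right, we get the equivalent form
\begin{equation}\label{eq:comm}
c\cdot u_-\,x\,v_-=u_-\,x\,v_-\cdot c .
\end{equation}
The other reading allowed by Remark~\ref{rem:figure} has the two parentheses in \eqref{eq:C4} exchanged. It says that $c$ commutes with $v_+xu_+$, or with its inverse $u_-x^{-1}v_-$, and this is \eqref{eq:comm} for the opposite sign of $x$.

\subsection{The triangle move}

\begin{lem}\label{lem:triangle}
Let $a$ and $b$ have opposite signs, and let $c$ have either sign. Then
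$$[\,b\,a\mid a\,c\mid c\,b\,]\ \sim\ [\,b\,a\mid c\,a\mid b\,c\,],$$
where, on the right, $c$ is the highest chord if $a$ is positive and the lowest if $a$ is negative.
\end{lem}

On the left no chords cross, so their heights are irrelevant.

\begin{proof}
Take $x$ positive. From \eqref{eq:C4} we have $u_+\,c\,u_-\,x\,v_-=x\,v_-\,c$. Let $q$ immediately follow $u$, and regard the two as one interval. Then $u_-$ and $x$ cancel by $\Ctwo$, and what remains is
$$[\,v_-\,u_+\mid u_+\,c\mid c\,v_-\,]\ \sim\ [\,v_-\,x\mid c\,x\mid v_-\,c\,],$$
with $c$ highest on the right. From \eqref{eq:C4} we also have $u_-\,x\,v_-\,c\,v_+=c\,u_-\,x$. Let $q$ immediately precede $v$. Now $x$ and $v_-$ cancel, and what remains is
$$[\,v_+\,u_-\mid u_-\,c\mid c\,v_+\,]\ \sim\ [\,x\,u_-\mid c\,u_-\mid x\,c\,],$$
with $c$ lowest on the right.
\end{proof}

\begin{lem}\label{lem:inverse}
A chord of sign $-\sigma_j$ that joins two different sites $i$ and $j$ is invertible in $M_\sigma$.
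\end{lem}

\begin{proof}
We already know this for opposite directions. Suppose that both sites are up, so that the chord is negative.

In Lemma~\ref{lem:triangle}, take $b$ negative and $a,c$ positive, and join the first interval to the second. The left-hand side $[\,b\,a\,a\,c\mid c\,b\,]$ is erased by $\Cone$ and $\Ctwo$. The right-hand side $[\,b\,a\,c\,a\mid b\,c\,]$ is a product $bf$, since $b$ comes first in both sites and may be taken lowest. So a negative chord has a right inverse.

Next take $a$ negative and $b,c$ positive, and join the third interval to the first. The left-hand side $[\,a\,c\mid c\,b\,b\,a\,]$ is erased in the same way, and the right-hand side $[\,c\,a\mid b\,c\,b\,a\,]$ is a product $ga$. So a negative chord also has a left inverse.

For two down sites, reverse all signs and heights; this preserves the statement of Lemma~\ref{lem:triangle}.
\end{proof}

We can therefore define invertible elements $t_{ij}\in M_\sigma$ by the rule
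\begin{equation}\label{eq:t}
\text{the chord of sign $-\sigma_j$ joining $i$ and $j$ is $t_{ij}^{\,\sigma_i}$.}
\end{equation}
We have $t_{ij}=t_{ji}$. For equal directions this is obvious, and for opposite directions it follows from $\Ctwo$.

\subsection{Fans}
Let $j_1,\dots,j_m$ be sites other than $p$, listed clockwise starting from $p$. The \emph{fan} $F$ from $p$ to these sites consists of $m$ disjoint chords, where the $r$th chord joins $p$ to $j_r$ and has the sign $-\sigma_{j_r}$. Their ends in $p$ come in the order $1,\dots,m$. By the move A we may let the heights increase or decrease in this order, as the direction of $p$ requires. Hence
\begin{equation}\label{eq:fan}
F=(t_{pj_1}\cdots t_{pj_m})^{\sigma_p}.
\end{equation}

\begin{lem}\label{lem:blind}
Let $u,v\neq p$. Whether $t_{uv}$ commutes with $t_{pj_1}\cdots t_{pj_m}$ does not depend on the direction of $p$.
\end{lem}

\begin{proof}
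Let $c$ be the chord $t_{uv}^{\,\sigma_u}$. By \eqref{eq:fan}, the question is whether the fragments $cF$ and $Fc$ are equivalent. Neither of them depends on $\sigma_p$, because $F$ does not and $c$ has no end in $p$.
\end{proof}

\subsection{The relations of the pure braid group}
Consider the pure braid group $P_n$ based at $n$ points on a circle, one in each site. Let $A_{ij}=A_{ji}$ be the braid in which, as the height increases, the points $i$ and $j$ make a full clockwise turn around each other along the segment $ij$. By \cite[Theorem~2.3]{MM}, the $A_{ij}$ generate $P_n$ with the following defining relations, in which $(p,u,v)$ and $(p,u,q,v)$ are in counterclockwise order:
\begin{itemize}
\item[(R1)] $A_{ij}$ commutes with $A_{rs}$ if the segments $ij$ and $rs$ are disjoint;
\item[(R2)] $A_{uv}A_{pv}A_{pu}=A_{pv}A_{pu}A_{uv}=A_{pu}A_{uv}A_{pv}$;
\item[(R3)] $A_{pq}$ commutes with $A_{pu}A_{uv}A_{pu}^{-1}$.
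\end{itemize}

\begin{prop}\label{prop:hom}
For any directions $\sigma$, there is a homomorphism $\varphi:P_n\to M_\sigma$ with $\varphi(A_{ij})=t_{ij}$.
\end{prop}

\begin{proof}
The relation (R1) is the move A.

The three equalities between the products in (R2) are the statement
\begin{equation}\label{eq:three}
t_{uv}\ \text{ commutes with }\ t_{pv}t_{pu},
\end{equation}
which we call \emph{centred at $p$}, and its two rotations, centred at $u$ and at $v$. If $\sigma_u\neq\sigma_v$, the two chords of the fan from $p$ to $v,u$ have opposite signs, and $cF$ and $Fc$ are the two sides of Lemma~\ref{lem:triangle}. So \eqref{eq:three} holds in this case. If the three directions are not all equal, this argument applies to two of the three centres, which proves (R2). If they are all equal, we reverse the direction of the centre and apply Lemma~\ref{lem:blind}.

For (R3), consider the statement
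\begin{equation}\label{eq:four}
t_{uv}\ \text{ commutes with }\ t_{pv}t_{pq}t_{pu},
\end{equation}
centred at $p$. Since $t_{uv}$ commutes with $t_{pv}t_{pu}$, it says that $t_{uv}$ commutes with $t_{pu}^{-1}t_{pq}t_{pu}$, and this is (R3). Its rotation centred at $u$ says that $t_{pq}$ commutes with $t_{pu}t_{uv}t_{uq}$. Since $t_{pq}$ commutes with $t_{pu}t_{uq}$, this is (R3) again. Thus \eqref{eq:four} is equivalent to its rotation by one step, and therefore to all of its rotations. By Lemma~\ref{lem:blind}, its validity depends on none of the four directions. But for $p$ down and $u,q,v$ up, it is \eqref{eq:comm} with $c$ and $x$ negative.
\end{proof}

\section{Closing the braids}\label{sec:closure}

In this section $k\geq1$, and long knots are included among string links.

\subsection{Zigzags}\label{subsec:zigzag}
A \emph{zigzag} is a subdivision of each arc of the skeleton into an odd number of sites with alternating directions, beginning with an up site. Lift the skeleton to the wall $\partial\Delta\times[0,1]$ so that it rises from $0$ to $1$ over each up site and falls from $1$ to $0$ over each down site. Away from the top and the bottom, the lift is a trivial braid. Replacing it by $\beta\in P_n$, we obtain a string link $\widehat\beta$ in a slightly wider cylinder. This is the short-circuit closure of \cite{MS}. Let $\Phi(\beta)$ be the equivalence class of clasp diagrams determined by $\varphi(\beta)$.

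Let the strand $i$, traversed along its orientation, make a thin and almost horizontal clockwise loop around the strand $j$. This is the braid $A_{ij}^{\sigma_i}$. Seen from above, the loop is a finger which crosses the site $j$ twice, first at a later point of the skeleton and then at an earlier one. So it passes first under and then over if $j$ is up, and the other way round if $j$ is down. This is a hook of sign $-\sigma_j$. In other words,
\begin{equation}\label{eq:dictionary}
\text{the chord $t_{ij}^{\,\sigma_i}$ is realized by the braid $A_{ij}^{\sigma_i}$.}
\end{equation}

\begin{lem}\label{lem:cap}
Suppose that the strands $j$ and $j+1$ are joined at the top. Let $h$ be a pure braid in which these two strands are the edges of a thin ribbon and all the others are vertical. Then $\Phi(\beta h)=\Phi(\beta)$ for all $\beta$. Similarly, $\Phi(h\beta)=\Phi(\beta)$ if the two strands are joined at the bottom.
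\end{lem}

\begin{proof}
Such braids form a group, generated by the full twist $A_{j,j+1}$ of the ribbon and by its loops $A_{r,j+1}A_{r,j}$ around the other strands. Up to inversion, $\varphi$ sends the twist to a single chord, and each loop to a fan of two chords of opposite signs. When these chords are put on top of $\varphi(\beta)$, their ends in $j$ and $j+1$ become adjacent, on either side of the common endpoint of the two sites. They are then erased by $\Cone$ or $\Ctwo$. The same happens at the bottom.
\end{proof}

\subsection{From string links to diagrams}

\begin{prop}\label{prop:inv}
Every string link is isotopic to a closure $\widehat\beta$. The class $\Phi(\beta)$ depends only on the isotopy class of $\widehat\beta$, even if the zigzag is allowed to vary.
\end{prop}

\begin{proof}
Let $K$ be a string link on which the height has only nondegenerate critical points. They cut each component into an odd number of monotone arcs; take a zigzag with the same numbers of sites. Pull each maximum of $K$ up to the corresponding maximum of the zigzag along a thin rising ribbon, and pull each minimum down in the same way. The ribbons are chosen disjoint from each other and from the rest of $K$, and are twisted so that their edges arrive in the right order. The result is a closure $\widehat\beta$ isotopic to $K$. If $K$ was a closure to begin with, short ribbons recover its braid. It remains to prove that $\Phi(\beta)$ depends neither on the ribbons nor on the position of $K$.

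By general position, it is enough to change one ribbon at a time, say the ribbon of a maximum. The old braid $\beta$ and the new braid $\beta'$ agree below this maximum, and above it they differ only in the ribbon. Hence in $h=\beta^{-1}\beta'$ the two strands form a ribbon whose removal leaves a trivial braid. After straightening the remaining strands, Lemma~\ref{lem:cap} gives $\Phi(\beta')=\Phi(\beta)$.

In a generic isotopy of $K$ the critical points stay nondegenerate, except at finitely many moments when a maximum and a minimum are born or cancel. Near any other moment the ribbons can be carried along, and $\beta$ does not change.

Consider a birth; a cancellation is a birth in reverse time. Pull out the old critical points first. By a level-preserving isotopy, arrange that the braid is a product $\beta_1\beta_2$ of two words in the generators and that the birth takes place between the two factors, inside the wall, on some strand $j$. Pull the new maximum straight up the wall and the new minimum straight down. This divides the site $j$ into three. The new braid is given by the same word, in which $\beta_1$ uses one of the two outer sites in place of $j$ and $\beta_2$ uses the other. The chords keep their signs, their heights and their order along the skeleton, so the diagram is unchanged.
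\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:moves}}
Let $D$ be a diagram with $k\geq 1$. Choose a zigzag in which each site contains at most one end and each chord joins an up site to a down site; empty sites can be inserted to achieve this. By \eqref{eq:t}, a chord of either sign is then of the form $t_{ij}^{\,\sigma_i}$ for a suitable ordering of its two sites. Reading the chords from the bottom to the top, we get a braid $\beta$ with $D\in\Phi(\beta)$, and $\widehat\beta=K_D$ by \eqref{eq:dictionary}. By Proposition~\ref{prop:inv}, the equivalence class of $D$ is determined by the isotopy class of $K_D$.

If $D$ and $D'$ are compact diagrams of isotopic knots, put a marked point on each. The resulting long knots are isotopic, so the long diagrams are equivalent. The same moves relate $D$ and $D'$ once the marked point is forgotten. \qed

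\subsection{Proof of Theorem~\ref{thm:rep}}
It suffices to treat $k\geq1$. A fragment is realized by a tangle in a horizontal slab, with one strand over each site. Products go to stacked tangles, and the isotopies of Subsection~\ref{subsec:moves} stay within the slab. Realization is therefore a homomorphism from $M_\sigma$ to the monoid of such tangles, and by \eqref{eq:dictionary} it takes $t_{ij}$ to $A_{ij}$. Hence the diagrams in $\Phi(\beta)$ represent $\widehat\beta$, and Proposition~\ref{prop:inv} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:desc}}
Suppose that a chord $x$ lies immediately below a chord $c$ and crosses it. Without changing the isotopy class, we can replace the pair by
$$[\,b'\,a'\,x\,a\,b\mid b\,c\,a\mid x\mid a'\,c\,b'\,],$$
where $c$ is now the lowest chord, $a,b'$ are negative and $a',b$ are positive. Indeed, by Subsection~\ref{subsec:moves} the pair $a,b$ goes out over $c$ and comes back under it, while its reflection $b',a'$ goes out under $c$ and comes back over it. The four passages over $c$ cancel in pairs and leave a finger under $c$. The five chords that replace $x$ are disjoint, so we may let their heights decrease along the first interval.

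Number the chords of a diagram $x_1,\dots,x_m$ by their left ends, and surround the left end of $x_1$ by a short interval $p$. We raise $x_1$ past the higher chords one at a time, by the move A or by the replacement above. At each stage $x_1$ has turned into a block of chords of consecutive heights, with left ends in $p$ and heights decreasing along $p$. To raise the block past the next chord, raise its members in turn, starting with the highest. Eventually the block lies above $x_2,\dots,x_m$, and these chords are unchanged. Now raise $x_2$ above $x_3,\dots,x_m$ in the same way, leaving it below the first block, and continue. The final diagram is descending. \qed

\end{document}
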